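\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\title{A case-free proof of Tian's conjecture for quartic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ahmadinezhad, Cheltsov and Schicho proved that the $\alpha$-invariant of a smooth quartic surface is computed by a hyperplane section. Their proof treats twelve configurations of a tangent section one by one. We replace this analysis by a single estimate, obtained from two intersection numbers and the inequality $(t-2)^2\ge0$. The same estimate gives $\alpha\ge\min\{\alpha_1,3/d\}$ for every smooth surface of degree $d\ge4$ in $\PP^3$. As a complement, we show that this bound is sharp and that $\alpha=\alpha_1$ fails in every degree $d\ge5$.
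\end{abstract}

\maketitle

\section{Introduction}

Let $S\subset\PP^3$ be a smooth complex surface of degree $d$, with hyperplane class $H$. Put
\begin{align*}
\alpha(S)&=\sup\{\lambda\in\QQ : (S,\lambda D)\text{ is lc for every effective $\QQ$-divisor }D\sim_\QQ H\},\\
\alpha_1(S)&=\sup\{\lambda\in\QQ : (S,\lambda M)\text{ is lc for every }M\in|H|\},
\end{align*}
where lc means log canonical. Clearly $\alpha(S)\le\alpha_1(S)$. A conjecture of Tian \cite[Conjecture~5.4]{Tian} predicts equality. Our purpose is to give a short proof of the following theorem.

\begin{maintheorem}[{Ahmadinezhad--Cheltsov--Schicho \cite[Theorem~1.2]{ACS}}]\label{A}
Every smooth quartic surface $S\subset\PP^3$ satisfies $\alpha(S)=\alpha_1(S)$.
\end{maintheorem}

\subsection*{Previous results}
Cheltsov proved the equality for cubic surfaces \cite{Ch08}. For $d\ge3$ he proved \cite{Ch17} that
\begin{equation}\label{old}
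\alpha(S)\ge\min\Big\{\alpha_1(S),\ \frac{2d-3}{d(d-2)}\Big\}.
\end{equation}
For quartics this constant is $5/8$, whereas Theorem~\ref{A} requires $3/4$.

The only earlier proof of Theorem~\ref{A} that I know is the original one. It blows up the surface twice and eliminates twelve configurations of the tangent section. It uses Pukhlikov's multiplicity bound, inversion of adjunction, and a local inequality of Cheltsov for two transversal curves. The paper \cite{ACS} also shows that $\alpha<\alpha_1$ for general surfaces of degree $d\ge8$ and, with computer assistance, for certain sextics and septics. It leaves degree $5$ open.

\subsection*{What is new}
We prove the following statement with no classification of plane curves or of their singularities.

\begin{maintheorem}\label{B}
Every smooth surface $S\subset\PP^3$ of degree $d\ge4$ satisfies
\[
\alpha(S)\ge\min\{\alpha_1(S),\,3/d\}.
\]
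\end{maintheorem}

This improves \eqref{old} for every $d\ge4$. It implies Theorem~\ref{A}, because $\alpha_1(S)\le3/4$ (Lemma~\ref{tacnode}).

The idea is to fix a monomial valuation first, and then use the hyperplane section on which it is largest. This need not be the tangent section. All components of this section obey one common bound, so it never matters how the section decomposes. This is Proposition~\ref{key}, which replaces the whole case analysis in \cite[\S4]{ACS}.

The proof of Theorem~\ref{A} occupies Sections~\ref{local}--\ref{tac} and assumes no result of \cite{ACS}. Beyond basic algebraic geometry, its only input is inversion of adjunction on a smooth surface. We use that once, to reprove a textbook lemma. Two ideas are kept from \cite{ACS}: the standard trick of subtracting a multiple of a hyperplane section, and the incidence variety in Lemma~\ref{tacnode}.

Section~\ref{higher} is not needed for Theorems~\ref{A} and~\ref{B}. It recovers the failure of the conjecture for $d\ge6$ without a computer, settles degree $5$, and shows that the constant $3/d$ is optimal.

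\begin{maintheorem}\label{C}
\textup{(a)} For every $d\ge5$ there is a smooth surface of degree $d$ with $\alpha=3/d$ and $\alpha_1=3/4$.

\textup{(b) (\cite[Theorem~1.3]{ACS})} A general surface of degree $d\ge8$ has $\alpha<\alpha_1$.
\end{maintheorem}

\section{Two standard local facts}\label{local}

A \emph{monomial valuation} $v$ at a point $P$ of a smooth surface is given by local analytic coordinates $x,y$ at $P$ and a rational number $t\ge1$. We put
\[
v\Big(\sum c_{ij}x^iy^j\Big)=\min\{i+tj: c_{ij}\ne0\},\qquad A(v)=1+t.
\]
We evaluate $v$ on $\QQ$-divisors through their local equations. Note that $\mult_PC\le v(C)\le t\mult_PC$ for every curve $C$. Throughout this section, $t=q/p$ in lowest terms.

\begin{lemma}\label{bezout}
If $D_1,D_2$ are effective $\QQ$-divisors with no common component, then $(D_1\cdot D_2)_P\ge v(D_1)v(D_2)/t$.
\end{lemma}

\begin{proof}
The substitution $x=\xi^p$, $y=\eta^q$ multiplies the local intersection number by $pq$. It turns $D_i$ into a divisor of multiplicity $p\,v(D_i)$. Hence $pq\,(D_1\cdot D_2)_P\ge p^2v(D_1)v(D_2)$.
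\end{proof}

The next lemma goes back to Varchenko; see \cite[Theorem~6.40]{KSC}, and also \cite{Pae}. We include a proof for completeness. It uses inversion of adjunction \cite[Theorem~6.29, Exercise~6.31]{KSC} in the following form. \emph{Let $E$ be a smooth curve through a point $P$ of a smooth surface, and let $\Delta$ be an effective $\QQ$-divisor whose support does not contain $E$. If $(\Delta\cdot E)_P\le1$, then $E+\Delta$ is lc at $P$.}

\begin{lemma}\label{monomial}
Let $\Delta$ be an effective $\QQ$-divisor on a smooth surface $S$. Then $(S,\Delta)$ is lc if and only if $v(\Delta)\le A(v)$ for all monomial valuations $v$ at all points of $S$.
\end{lemma}

\begin{proof}
We have $pv=\ord_E$, where $E$ is the toric exceptional divisor with weights $(p,q)$. The coefficient of $E$ in the log pull-back of $\Delta$ is $1+p(v(\Delta)-A(v))$. So the inequalities say exactly that these coefficients are at most $1$, and they are necessary.

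Suppose that they hold but $(S,\Delta)$ is not lc. Then there is a chain $S_n\to\dots\to S_0=S$ of blow-ups of points $P_i\in S_i$, with exceptional curves $E_{i+1}$ and with $P_i\in E_i$ for $i\ge1$, such that $E_n$ has coefficient greater than $1$. We show by induction that each $S_i\to S$ is toric in suitable coordinates at $P_0$. For $i=n$ this is a contradiction.

The claim is clear for $i=1$. Assume it for some $i<n$, and let $p\le q$ be the weights of $E_i$. If $P_i$ is torus-fixed, the claim holds for $i+1$. Otherwise $P_i$ is a point $y^p/x^q=c\ne0$ of $E_i$, and lies on no other exceptional curve. Let $\mu$ be the intersection number at $P_i$ of $E_i$ with the strict transform of $\Delta$. The log pull-back is not lc at $P_i$, and $E_i$ has coefficient at most $1$. Inversion of adjunction gives $\mu>1$.

For a curve $f=0$, the corresponding intersection number is the exponent of $y^p-cx^q$ in the lowest weight part of $f$. This factor has weight $pq$, so
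\[
pq<pq\,\mu\le\ord_{E_i}\Delta\le p+q .
\]
Hence $p=1$. Replace $y$ by $y-cx^q$. The valuation $\ord_{E_i}$ is still monomial, so its centres $P_0,\dots,P_{i-1}$ are still torus-fixed. Now $P_i$ is torus-fixed too.
\end{proof}

\section{The estimate}\label{estimate}

Let $S\subset\PP^3$ be smooth of degree $d\ge4$. Fix a monomial valuation $v$ at $P\in S$, and write $A=A(v)=1+t$. Sections with distinct values of $v$ are linearly independent, so $v$ attains a maximum on $|H|$.

\begin{proposition}\label{key}
Let $M\in|H|$ maximize $v$. Let $D\sim_\QQ H$ be an effective $\QQ$-divisor whose support does not contain some irreducible component $C_0$ of $M$. Then $v(D)\le dA/3$.
\end{proposition}

\begin{proof}
Let $T$ be the section of $S$ by its tangent plane at $P$, so that $\mult_PT\ge2$. Put
\[
w=v(M),\qquad u=\min\{w,A\},\qquad u'=3t/u .
\]

\emph{Step 1: $u'\le A$.}
We have $w\ge v(T)\ge2$. The space of linear forms has dimension $4$, so some nonzero linear form has no terms $1,x,x^2$ in its local expansion on $S$. Hence also $w\ge\min\{3,t\}$. Now $3t/A\le2$ when $t\le2$, and $3t/A\le\min\{3,t\}$ when $t\ge2$. Thus $w\ge3t/A$. Since $A^2\ge3t$, we get $u\ge3t/A$, as claimed.

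\smallskip
\emph{Step 2: every irreducible component $C$ of $M$ satisfies $v(C)\le(u-1)\deg C$.}
We may assume that $P\in C$. First,
\[
v(C)\le t\mult_PC\le(A-1)\deg C .
\]
It remains to show that $v(C)\le(w-1)\deg C$. If $\deg C\ge2$, this follows from $v(C)\le w\le2(w-1)$. If $C$ is a line, it lies in the tangent plane, and the effective divisor $T-C$ passes through $P$. So $v(C)+1\le v(T)\le w$.

\smallskip
\emph{Step 3: two intersection numbers.}
Write $D=B+\Omega$, where $B\ge0$ is supported on $M$, and $\Omega\ge0$ has no component in common with $M$. Put $s=\deg B$. Two distinct components of $M$ have the same intersection number on $S$ as in the plane of $M$, namely the length of their scheme-theoretic intersection. As $C_0$ is not a component of $D$, B\'ezout's theorem gives
\[
\deg C_0=D\cdot C_0\ge B\cdot C_0=s\deg C_0 .
\]
Thus $0\le s\le1$. Next, Lemma~\ref{bezout} gives
\[
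d-s=\Omega\cdot M\ge v(\Omega)\,u/t .
\]
So $v(\Omega)\le(d-s)u'/3$, while $v(B)\le s(u-1)$ by Step 2. Adding and rearranging, we obtain
\begin{equation}\label{sum}
v(D)\le s\,(u+u'-1)+(1-s)\,\frac{4u'}3+(d-4)\,\frac{u'}3 .
\end{equation}
Since $(A-u)(A-u')\ge0$ and $uu'=3t$, we have
\[
u+u'-1\le t+\frac{3t}{A}=\frac{4A}3-\frac{(t-2)^2}{3A}\le\frac{4A}3 .
\]
Substituting this and $u'\le A$ into \eqref{sum} gives $v(D)\le dA/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take a rational number $\lambda$ with $0<\lambda<\min\{\alpha_1(S),3/d\}$, an effective $\QQ$-divisor $D\sim_\QQ H$, and a monomial valuation $v$. Let $M\in|H|$ maximize $v$. The pair $(S,\lambda M)$ is lc, so $\lambda v(M)\le A(v)$.

Let $c$ be the largest number with $D-cM\ge0$. It is rational, and comparing degrees shows that $0\le c\le1$. If $c=1$, then $D=M$. Otherwise $D=cM+(1-c)D'$, where $D'\sim_\QQ H$ is effective and omits a component of $M$, so that $\lambda v(D')\le A(v)$ by Proposition~\ref{key}. Either way, $\lambda v(D)\le A(v)$. As $v$ was arbitrary, $(S,\lambda D)$ is lc by Lemma~\ref{monomial}.
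\end{proof}

\section{Proof of Theorem~\ref{A}}\label{tac}

Consider a flag $P\in L\subset\Pi$ consisting of a point, a line and a plane in $\PP^3$. Choose affine coordinates $x,y$ on $\Pi$ with $P=(0,0)$ and $L=\{y=0\}$, and give them weights $1,2$. Call the flag \emph{tacnodal} for a form $F$ if
\begin{equation}\label{jet}
F|_\Pi=ay^2+bx^2y+cx^4+(\text{terms of weight}\ge5),
\end{equation}
where $a,b,c$ may vanish. This means that the coefficients of $1,x,y,x^2,xy,x^3$ are zero. The condition does not depend on the choice of coordinates.

\begin{lemma}\label{tacnode}
Every smooth surface $S\subset\PP^3$ of degree $d\ge3$ has $\alpha_1(S)\le3/4$.
\end{lemma}

\begin{proof}
It suffices to find a tacnodal flag for the equation of $S$. Indeed, $\Pi$ is then tangent to $S$ at $P$, so a projection to $\Pi$ makes $x,y$ local coordinates on $S$. The monomial valuation with $t=2$ has $v(S\cap\Pi)\ge4$ and $A(v)=3$.

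Let $\PP^N$ be the space of forms of degree $d$, and let $I$ be the variety of pairs (form, tacnodal flag). The flag variety has dimension $6$, and each flag imposes six independent linear conditions. So $I$ is irreducible and projective of dimension $N$. By the theorem on dimensions of fibres, $I\to\PP^N$ is surjective as soon as one fibre has an isolated point.

Take the form of degree $d$ whose affine equation is $z-f(x,y)$, where $f=y^2+x^2y$. The flag given by the origin, the $x$-axis and the plane $z=0$ is tacnodal. A nearby tacnodal flag consists of a point $(x,y,f(x,y))$, a tangent line there lying over a direction $\partial=\partial_x+m\partial_y$, and the tangent plane, such that
\[
\partial^3f=6m=0,\qquad \partial\partial_yf=2x+2m=0,\qquad \partial^2f=2y+4mx+2m^2=0 .
\]
These equations force $m=x=y=0$. So our flag is isolated in its fibre.
\end{proof}

For a smooth quartic surface, Theorem~\ref{B} and Lemma~\ref{tacnode} give
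\[
\alpha_1(S)\ge\alpha(S)\ge\min\{\alpha_1(S),3/4\}=\alpha_1(S).
\]
This proves Theorem~\ref{A}. \qed

\begin{remark}
The derivation of \eqref{sum} is also valid for $d=3$. The last term is then negative, so $v(D)\le4A/3$. Hence the same argument proves Cheltsov's theorem that $\alpha=\alpha_1$ for smooth cubic surfaces.
\end{remark}

\section{Complement: degrees five and higher}\label{higher}

Call a tacnodal flag \emph{degenerate} if $b^2=4ac$ in \eqref{jet}. Call a smooth surface \emph{good} if it has no degenerate flag and no plane section has a point of multiplicity at least $3$. Goodness is a Zariski open condition, since flag varieties are projective.

The plane sections of a good surface have only singularities of types $A_1$, $A_2$, $A_3$. Their log canonical thresholds are $1$, $5/6$, $3/4$. By Lemma~\ref{tacnode}, a good surface of degree $d\ge3$ therefore has $\alpha_1=3/4$.

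\begin{proof}[Proof of Theorem~\ref{C}(a)]
We use a variant of the examples in \cite[\S6]{ACS}. Put $Q=ZW-X^2-Y^2$, and write $Q$ also for the quadric it defines. Let $S$ be given by
\[
F=QG+Y^d-Z^d=0,
\]
where $G$ is a general form of degree $d-2\ge3$. The curve $\Gamma=S\cap Q$ does not depend on $G$. It consists of the $d$ smooth conics $C_\zeta=Q\cap\{Y=\zeta Z\}$ with $\zeta^d=1$, which meet only at $O=(0:0:0:1)$.

The surface $S$ is smooth outside $Q$ by Bertini's theorem, and smooth at $O$ because $G(O)\ne0$. Along $C_\zeta\setminus\{O\}$, the differential $\mathrm dF$ is the sum of $G\,\mathrm dQ$ and a nonzero multiple of $\mathrm d(Y-\zeta Z)$. So there $S$ is smooth and transversal to $Q$. We show that $S$ is good.

\smallskip
\emph{Points outside $Q$.}
Fix $P\notin Q$ and a plane $\Pi\ni P$. The affine map sending $G$ to the $3$-jet of $F|_\Pi$ at $P$ is surjective. So multiplicity at least $3$ is a condition of codimension $6$ on $G$, while the pairs $(P,\Pi)$ form a family of dimension $5$.

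Similarly, a given flag at $P$ is tacnodal in codimension $6$. It is degenerate in codimension $7$, because adding a multiple of $x^2y$ to $G|_\Pi$ preserves the shape \eqref{jet} and changes $b$, but not $a$ or $c$. Flags form a family of dimension $6$. Thus, for general $G$, neither defect occurs outside $Q$.

\smallskip
\emph{Points of $\Gamma$.}
The tangent section at $O$ is $Y^d=(X^2+Y^2)G$ in the plane $Z=0$, and it has a node at $O$. Let $P\in C_\zeta\setminus\{O\}$. If $G(P)=0$, the tangent section is $QG=0$ in the plane $Y=\zeta Z$. It has a node at $P$, because $G=0$ meets $C_\zeta$ transversally.

If $G(P)\ne0$, the tangent plane does not contain $C_\zeta$, so it meets $C_\zeta$ at $P$ with multiplicity at most $2$. The tangent section therefore has a double point at $P$, whose tangent cone does not contain the line $T_PC_\zeta=T_PS\cap T_PQ$.

It remains only to exclude degenerate flags with $P\in\Gamma$ and $L$ not tangent to $Q$. Flags of this kind form a family of dimension $4$. For such a flag,
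\[
Q|_\Pi=\kappa x+(\text{terms of weight}\ge2),\qquad\kappa\ne0 .
\]
The products of $Q|_\Pi$ with $1,x,x^2,y$ are linearly independent modulo terms of weight at least $4$. So being tacnodal is a condition of codimension at least $4$ on $G$. Adding a multiple of $xy$ to $G|_\Pi$ preserves the shape \eqref{jet} and changes $b$, but not $a$ or $c$. So being degenerate has codimension at least $5$, and does not occur for general $G$.

\smallskip
Thus $S$ is good and $\alpha_1(S)=3/4$. In the chart $W=1$, the functions $X,Y$ are local coordinates on $S$ at $O$, and $Z|_S$ vanishes to order at least $2$. The monomial valuation with $v(X)=1$ and $v(Y)=2$ has $A(v)=3$ and
\[
v(\Gamma)=v(Q|_S)=v(Y^d-Z^d)\ge2d .
\]
Since $\frac12\Gamma\sim_\QQ H$, we get $\alpha(S)\le3/d$. Theorem~\ref{B} gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(b)]
By the preceding proof and openness, a general surface of degree $d\ge5$ is good, so it has $\alpha_1=3/4$. We finish as in \cite[\S5]{ACS}. Fix $P\in S$ and a positive rational number $m<\sqrt d$. We have $h^0(S,nH)=dn^2/2+O(n)$, while multiplicity at least $mn$ at $P$ imposes at most $m^2n^2/2+O(n)$ linear conditions. Hence some effective $D\sim_\QQ H$ has $\mult_PD\ge m$, and so $\alpha(S)\le2/m$. Thus $\alpha(S)\le2/\sqrt d$, which is less than $3/4$ for $d\ge8$.
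\end{proof}

\end{document}
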